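\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complete hyperbolicity of weakly pseudoconvex domains]
{Complete Kobayashi hyperbolicity of weakly pseudoconvex domains in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussier and Sukhov proved that a relatively compact domain with a strictly minimal plurisubharmonic defining function in a Riemannian manifold is complete Kobayashi hyperbolic. We determine the dimensions and the regularity classes in which strictness can be removed. For hyperbolically embedded domains, completeness is equivalent to weak pseudoconvexity in dimension three if the boundary is $C^2$, and in every dimension if the metric and the boundary are real analytic. In each dimension $n\ge 4$ the equivalence fails for smooth data. It holds in the Denjoy--Carleman class of an admissible sequence $(\Lambda_k)$ if and only if $\sum (\log k)/\Lambda_k=\infty$.
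\end{abstract}

\maketitle

\section{Introduction}

Conformal harmonic discs give every Riemannian manifold an analogue of the Kobayashi metric of complex analysis. The construction was proposed by M.~Gromov \cite{Gr}. It was developed for domains in $\R^n$ by F.~Forstneri\v c and D.~Kalaj \cite{FK} and by B.~Drinovec Drnov\v sek and F.~Forstneri\v c \cite{DF}, and for general manifolds by H.~Gaussier and A.~Sukhov \cite{GS1}. A basic problem is to recognize the domains on which this metric is complete. Following the method of S.~Ivashkovich and J.-P.~Rosay \cite{IR}, completeness was proved for bounded strongly minimally convex domains of $\R^n$ in \cite{DF}. It was then proved in \cite[Theorem 4.1]{GS2} for relatively compact domains of a Riemannian manifold that have a $C^2$ defining function which is strictly minimal plurisubharmonic (MPSH) near their closure. In the absence of strictness, convex domains of $\R^n$ are treated in \cite{DF}, and K.~Poirot \cite{Po} showed that totally geodesic hypersurfaces of hyperbolic manifolds are at infinite distance.

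The present paper deals with weakly pseudoconvex domains, for which the sum of the two smallest principal curvatures of the boundary is only assumed to be nonnegative. This condition is necessary for completeness. For hyperbolically embedded domains, we prove that it is also sufficient in dimension three for $C^2$ boundaries, and in all dimensions when the metric and the boundary are real analytic. More generally, it suffices that the derivatives of order $k$ of these data be bounded by $(C\Lambda_k)^k$ with $\sum(\log k)/\Lambda_k=\infty$. These statements are parts of Theorem~\ref{main}, which contains \cite[Theorem 4.1]{GS2} as a special case. We then show in Theorem~\ref{example} that both the dimension and the regularity condition are optimal. Whenever $n\ge4$ and the series converges, there is an incomplete domain of that regularity with an MPSH defining function, whose boundary is strictly convex except at one point. The metric in this example is conformally flat but not flat. The case of arbitrary smooth pseudoconvex boundaries in the Euclidean space $\R^n$, $n\ge 4$, is not decided here.

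The closest work in complex analysis is that of A.~Edigarian \cite{Ed}. He proved completeness of bounded pseudoconvex domains of finite type in $\C^n$ and found a smooth incomplete pseudoconvex domain in $\C^3$. In Section~\ref{sec-all} we use his idea of applying a Bernstein type inequality to the first Fourier mode of the defining function along a disc. For $\Lambda_k=k$, the estimate of that section is the analogue of his sharper normal estimate. Our example shares with his the principle of descending cheaply along a normal line, but the construction is different.

\section{Preliminaries}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge3$. We write $\D$ for the unit disc, with coordinate $\zeta=\xi+i\eta$, $\B^n$ for the unit ball of $\R^n$, and $g_{st}$ for the Euclidean metric. Integrals over plane domains are taken with respect to Lebesgue measure. The letters $c,C$ denote positive constants which may change from line to line.

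\subsection{Discs and pseudoconvexity}
A \emph{disc} is a conformal harmonic immersion of a round disc into $M$. In local coordinates it satisfies
\begin{equation}\label{harm}
\Delta u+\Gamma(u)(\nabla u,\nabla u)=0,
\end{equation}
where $\Gamma$ stands for the Christoffel symbols. If $\phi$ is a $C^2$ function on $M$, then
\begin{equation}\label{trace}
\Delta(\phi\circ u)=e(u)\,\tr_P\Hess\phi,\qquad e(u)=|u_\xi|_g^2,\quad P=du(\R^2).
\end{equation}
Thus $\phi$ is MPSH if $\tr_P\Hess\phi\ge0$ for all $2$-planes $P$, and strictly MPSH if these traces are positive.

For a domain $\Omega\subset M$, the Kobayashi--Royden pseudometric $F_\Omega(x,v)$ is the infimum of the numbers $1/r>0$ for which some disc $u:\D\to\Omega$ has $u(0)=x$ and $u_\xi(0)=rv$. The \emph{length} of a path is its $F_\Omega$-length, and $d_\Omega$ is the corresponding pseudodistance. The domain is \emph{complete hyperbolic} if $d_\Omega$ is a complete distance. We use three facts from \cite[Sections 3--5]{GS1}:
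\begin{itemize}
\item discs do not increase length, when $\D$ carries the Poincar\'e metric;
\item $F_\Omega(x,v)\le C|v|_g$ on each compact subset of $\Omega$;
\item closed balls of a complete hyperbolic domain are compact.
\end{itemize}
Our proofs are unchanged if discs may have branch points, as in \cite{DF}.

Let $\Omega$ have $C^2$ boundary and let $\rho$ be a defining function. For $p\in b\Omega$, let $\kappa(p)$ be the minimum of $\tr_P\Hess\rho/|d\rho|_g$ over the $2$-planes $P\subset T_pb\Omega$. This is the sum of the two smallest principal curvatures. We call $\Omega$ \emph{pseudoconvex} if $\kappa\ge0$ on $b\Omega$. For $n=3$ this is mean convexity.

\subsection{Minimal graphs}
Upper bounds for $d_\Omega$ will come from the following standard lemma.

\begin{lemma}\label{graphs}
Let $g$ be a smooth metric on $2\B^n$ with $\|g-g_{st}\|_{C^3}$ small enough.
\begin{itemize}
\item[(i)] For every small harmonic polynomial $q:\R^2\to\R^{n-2}$ of degree at most $2$, there is a map $Y\in C^{2,1/2}(\overline\D,\R^{n-2})$ with minimal graph and with the same $1$-jet at $0$ as $q$. It depends continuously on $q$, and $\|Y-q\|_{C^2}\le C(\|g-g_{st}\|_{C^3}+\|q\|^2)$.
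\item[(ii)] A minimal graph over $\D$ with $\|Y\|_{C^2}\le1$ is the image of a disc, and its Poincar\'e metric is at most $C|dz|$ over $|z|\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The minimal surface system has the form $\Delta Y=\mathcal N(Y)$. Near $0$, the map $\mathcal N:C^{2,1/2}\to C^{1/2}$ has a small Lipschitz constant and satisfies $\|\mathcal N(Y)\|\le C(\|g-g_{st}\|_{C^3}+\|Y\|^2)$. Let $T$ be a bounded right inverse of $\Delta$ whose values have zero $1$-jet at $0$. The contraction principle solves $Y=q+T\mathcal N(Y)$, which gives (i). In (ii) the induced metric is uniformly positive and bounded in $C^1$. By the Korn--Lichtenstein theorem it has uniformly bi-Lipschitz isothermal charts of uniform size. The bound follows from the Schwarz lemma.
\end{proof}

\subsection{Denjoy--Carleman classes}
A sequence $\Lambda=(\Lambda_k)_{k\ge1}$ is \emph{admissible} if $\Lambda_1\ge1$, the ratio $\Lambda_k/k$ is nondecreasing, and $\Lambda_{2k}\le C\Lambda_k$. There is then an exponent $q$ such that
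\begin{equation}\label{doubling}
\Lambda_k\le C(k/N)^q\Lambda_N\qquad(k\ge N).
\end{equation}
A smooth function is of class $C^\Lambda$ if on every compact set its derivatives of order $N\geq 1$ are bounded by $(C\Lambda_N)^N$. By the formulas of Leibniz and Fa\`a di Bruno, this class is stable under products, differentiation and composition; see \cite{RS}. The sequence $\Lambda_k=k$ gives the real analytic functions, and $\Lambda_k=k^s$ gives the Gevrey class of order $s$. The condition that matters for us is
\begin{equation}\label{div}
\sum_{k}\frac{\log k}{\Lambda_k}=\infty .
\end{equation}
It is weaker than the quasianalyticity condition $\sum1/\Lambda_k=\infty$. For $\Lambda_k=k\log^a(k+2)$ it means $a\le2$.

\section{Complete hyperbolicity of pseudoconvex domains}

A relatively compact domain $\Omega$ is \emph{hyperbolically embedded} if
\begin{equation}\label{H}
F_\Omega(x,v)\ge c|v|_g\qquad\text{on }T\Omega .
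\end{equation}
This holds if every weakly conformal harmonic map $\C\to\overline\Omega$ is constant. Indeed, if \eqref{H} fails, Brody's rescaling \cite{Br} and elliptic estimates for \eqref{harm} produce a nonconstant one. In particular, \eqref{H} holds if there is a strictly MPSH $C^2$ function near $\overline\Omega$, by \eqref{trace} and the Liouville theorem for subharmonic functions.

Our main result is the following.

\begin{thm}\label{main}
Let $\Omega$ be a relatively compact, hyperbolically embedded domain with $C^2$ boundary in $(M,g)$. Assume that at each point $p\in b\Omega$ at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $n=3$;
\item[(b)] in some coordinates near $p$, the metric and a defining function are real analytic or, more generally, of class $C^\Lambda$ for an admissible $\Lambda$ satisfying \eqref{div};
\item[(c)] $b\Omega$ is smooth near $p$, and $F_\Omega(x,v)\ge c|v|_g\dist(x,b\Omega)^{-\alpha}$ near $p$ for some $\alpha>0$;
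\item[(d)] $\kappa(p)>0$, or $b\Omega$ is smooth near $p$ and $\kappa\ge c\dist(\cdot,p)^N$ near $p$ for some $N\geq1$.
\end{itemize}
Then $\Omega$ is complete hyperbolic if and only if it is pseudoconvex.
\end{thm}

The domains of \cite[Theorem 4.1]{GS2} satisfy \eqref{H} and have $\kappa>0$ everywhere. In cases (a) and (b) there is no nondegeneracy assumption, and $b\Omega$ may contain minimal surfaces.

We first localize the problem. Fix coordinates centered at $p\in b\Omega$ and a number $\eps>0$. A disc $u:2\D\to\Omega$ is called \emph{small} if $\|u\|_{C^3(2\D)}\le\eps$ in these coordinates.

\begin{lemma}\label{loc}
Assume \eqref{H}. For each $\eps>0$ there are a neighborhood $V$ of $p$ and a constant $C$ with the following property. If $x\in V\cap\Omega$ and a $C^1$ function $\phi$ satisfies $|\nabla(\phi\circ u)(0)|\le A$ for all small discs with $u(0)=x$, then $|d\phi(v)|\le CA\,F_\Omega(x,v)$ for all $v\in T_xM$.
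\end{lemma}

\begin{proof}
By \eqref{H}, the discs $u:\D\to\Omega$ have uniformly bounded gradient on $\frac12\D$. Elliptic estimates bound their higher derivatives on $\frac14\D$. So there are $V$ and $\lambda>0$ such that $\zeta\mapsto u(\lambda\zeta)$ is small whenever $u(0)\in V$. Take $C=1/\lambda$.
\end{proof}

We call $p$ \emph{inaccessible} if every path $[0,1)\to\Omega$ tending to $p$ has infinite length.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega$ be pseudoconvex. By \eqref{H}, a $d_\Omega$-Cauchy sequence converges in $M$ to a point $p\in\overline\Omega$. If $p\in\Omega$, it converges for $d_\Omega$ as well. If $p\in b\Omega$, joining the terms of a subsequence gives a path of finite length, which tends to $p$ by \eqref{H}. This is impossible, because $p$ is inaccessible. That is proved in Proposition~\ref{three} in case (a), and in Proposition~\ref{all} in the other cases.

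Conversely, suppose that $\kappa(p)<0$. Choose normal coordinates $x=(z,x_3,\dots,x_n)$ at $p$, with $z\in\R^2$, and a defining function $\rho=x_n+Q(x)+o(|x|^2)$, where $Q$ is a quadratic form with $Q(z,0)=Q_0(z)-c|z|^2$ and $Q_0$ harmonic. After dilation by $1/\lambda$, the metric is $g_{st}+O(\lambda^2)$ in $C^3$, and $\Omega$ is defined by $\rho_\lambda=x_n+\lambda Q+o(\lambda)$, with error measured in $C^2$. Let $Y_s$ be given by Lemma~\ref{graphs} for $q=(0,\dots,0,-\lambda Q_0-s)$. Then $\rho_\lambda(z,Y_0(z))=-c\lambda|z|^2+o(\lambda)$ in $C^2$.

Fix a small $\lambda$. For small $s\ge0$, the functions $\rho_\lambda(z,Y_s(z))$ are uniformly concave on $\D$. At $z=0$ they have value at most $-s/2$ and gradient $O(s)$. Hence the graph of $Y_s$ lies in $\Omega$ for small $s>0$. As $s\to0$, its center tends to $p$ and its point over $z=(1/2,0)$ tends to a point of $\Omega$. By Lemma~\ref{graphs}(ii), some closed $d_\Omega$-ball is not compact.
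\end{proof}

On a Cartan--Hadamard manifold the squared distance to a point is strictly convex, so \eqref{H} is automatic. We obtain in particular:

\begin{cor}
A bounded $C^2$ domain in a three-dimensional Cartan--Hadamard manifold is complete hyperbolic if and only if it is mean convex. For every $n\ge3$, a bounded domain with real analytic boundary in $(\R^n,g_{st})$ is complete hyperbolic if and only if it is pseudoconvex.
\end{cor}

\section{Boundary estimates in dimension three}

Let $n=3$, and let $\Omega$ be pseudoconvex with $C^2$ boundary and satisfy \eqref{H}. Choose coordinates $(z,t)\in\R^2\times\R$ centered at $p\in b\Omega$ in which $\Omega=\{t>\varphi(z)\}$. Here $\varphi$ is $C^2$ on the closure of a small disc $D$ centered at $0$. Put $\delta(z,t)=t-\varphi(z)$.

\begin{prop}\label{three}
There are a neighborhood $V$ of $p$ and a constant $C$ with the following property. Let $x_0\in V\cap\Omega$ and $L=\log(1/\delta(x_0))$. Every path in $V\cap\Omega$ from $x_0$ to $\{\delta\le\delta(x_0)/(CL)\}$ has length at least $1/(CL)$. In particular, $p$ is inaccessible.
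\end{prop}

The mean curvature of $b\Omega$ may concentrate at very small scales, and then $\delta$ varies quickly along discs. We correct $\delta$ by the potential of the mean curvature, cut off at a scale adapted to $x_0$.

\begin{proof}
Write $x_0=(z_0,t_0)$ and $\delta_0=\delta(x_0)$. Fix $r_0$ much smaller than the radius of $D$. We take $\eps$ much smaller than $r_0$, and $|x_0|\le\eps$. Constants do not depend on $x_0$. Until Lemma~\ref{loc} is applied at the end, they do not depend on $\eps$ either.

\medskip
{\bf Step 1. The height of a small disc.}
Regard a function $\Phi(z)$ as a function of $(z,t)$, and let $\mathcal L\Phi(z)$ be the trace of $\Hess\Phi$ on the tangent plane to $b\Omega$ at $(z,\varphi(z))$. Then $\mathcal L=a^{ij}\partial_{ij}+b^i\partial_i$ has $C^1$ coefficients, and $(a^{ij})$ is the inverse of the metric of $b\Omega$. The corresponding trace of $-\Hess\delta$ is a continuous function $\mu=\mathcal L\varphi+b$, where $b\in C^1$. Pseudoconvexity means that $\mu\ge0$.

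For a small disc $u$, put $Z=z\circ u$, $h=\delta\circ u>0$ and $E=h+|\nabla h|$. The plane $\ker d\delta$ does not depend on $t$, and its angle with $du(\R^2)$ is $O(|\nabla h|/|\nabla u|)$. So \eqref{trace} gives
\begin{equation}\label{lin}
|\Delta h+e(u)\,\mu\circ Z|\le C\eps E,\qquad
|\Delta(\Phi\circ Z)-e(u)\,(\mathcal L\Phi)\circ Z|\le C\eps\|\Phi\|_{C^2}E .
\end{equation}
Set $h_*=\min_{\overline\D}h$. We claim that
\begin{equation}\label{E}
\|E\|_{L^{3/2}(\frac32\D)}\le Ch_*,\qquad I:=\int_{\frac32\D}\frac{E}{|\zeta|}\le Ch(0).
\end{equation}
Since $\Delta h\le h+|\nabla h|$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\|h\|_{L^6(\frac32\D)}\le Ch_*$. Also $\Delta\log h\le1+|\nabla\log h|-|\nabla\log h|^2$. Testing against the square of a cutoff function gives $\|\nabla\log h\|_{L^2(\frac32\D)}\le C$. H\"older's inequality now yields the first estimate.

Let $G=\frac1{2\pi}\log\frac{3}{2|\zeta|}$ and $J=\int_{\frac32\D}G|\Delta h|$. From $|\Delta h|\le C\eps E-\Delta h$ and Green's formula we get $J\le h(0)+C\eps I$. On $\frac54\D$, write $h$ as the logarithmic potential of $\Delta h|_{\frac54\D}$ plus a harmonic function. The latter has $L^1$ norm at most $C(h(0)+J)$. For $|\omega|\le5/4$, the integral of $|\zeta|^{-1}|\zeta-\omega|^{-1}$ over $\D$ is at most $CG(\omega)$. Therefore $\int_\D|\nabla h|/|\zeta|\le C(h(0)+J)$. The remaining parts of $I$ are controlled by the $L^6$ and $L^{3/2}$ bounds. Thus $I\le Ch(0)+C\eps I$, and \eqref{E} follows.

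\medskip
{\bf Step 2. Potentials of the mean curvature.}
Fix a smooth function $0\le\chi\le1$, supported in $2\D$ and equal to $1$ on $\overline\D$. For $0<r\le r_0$ put $\chi_r(z)=\chi((z-z_0)/r)$, and solve $\mathcal LU_r=\chi_r\mu$ in $D$ with zero boundary values. Let $\nu_r$ be $\chi_r\mu/(2\pi)$ times the area measure of $b\Omega$, and let $m(r)\le Cr^2$ be its mass. Set $W_r=U_r-m(r)\log r$. On $\frac12D$ we have
\begin{equation}\label{W}
\|U_r\|_{C^2}\le C,\qquad
\Big|W_r(z)-\int\log\frac{|z-a|}{r}\,d\nu_r(a)\Big|\le C_0\,m(r).
\end{equation}

For the first bound, let $\tilde\varphi$ be $\varphi$ minus its affine Taylor polynomial at $z_0$. Then $\chi_r\tilde\varphi$ is bounded in $C^2$. Put $U'=U_r-\chi_r\tilde\varphi$. The second derivatives of $\varphi$ cancel in $\mathcal LU'$. This function is supported in $|z-z_0|\le2r$, is bounded by $C$, and has Lipschitz constant at most $C/r$. Hence $\|U'\|_{W^{2,4}}\le Cr^{1/2}$. On every disc of radius $r$, the function $U'$ is therefore within $Cr^2$ of an affine function. The Schauder estimate at scale $r$ gives $|D^2U'|\le C$.

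The second bound is the classical logarithmic behavior of the Green function. To check it, let $|\cdot|_a$ be the metric of $b\Omega$ frozen at $a$, and put $U^0(z)=\int\log|z-a|_a\,d\nu_r(a)$. Then $|\mathcal LU^0-\chi_r\mu|\le C\int|z-a|^{-1}d\nu_r(a)$, and the right side has $L^{3/2}$ norm at most $Cm(r)$. Also $|U^0|\le Cm(r)$ on $bD$. The $W^{2,3/2}$ estimate and the maximum principle give $|U_r-U^0|\le Cm(r)$.

\medskip
{\bf Step 3. Choice of the scale.}
Put $B=C_0+4$. The function $r\mapsto\delta_0+W_r(z_0)-Bm(r)$ is continuous and tends to $\delta_0$ as $r\to0$. Let $r$ be its first zero, or $r=r_0$ if it has none. Define
\[
W=W_r,\qquad\psi=\delta+W,\qquad\tau=\psi(x_0)/B .
\]
Then $\tau>0$ and $\tau\ge m(r)$, with equality if $r<r_0$. Consider the neighborhood
\[
Q=\{|z-z_0|<r/2,\ |\psi-B\tau|<\tau\}
\]
of $x_0$. By \eqref{W}, $W\le(B-2)\tau$ for $|z-z_0|\le r$. Hence $\delta>\tau$ on $Q$.

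The measure $\nu_r$ has bounded density. Splitting the integral in \eqref{W} at $|z-a|=\delta_0$, we find $W\ge-CL\tau-C\delta_0^2$. Since $\delta_0=B\tau-W(z_0)$ is small, it follows that
\begin{equation}\label{sizes}
\delta_0\le CL\tau,\qquad W\ge-CL\tau,\qquad \tau<\delta\le CL\tau\ \text{ on }Q .
\end{equation}
If $r<r_0$, then $\delta_0/(CL)\le\tau\le Cr^2$. In that case $\log(1/r)\le CL$, so $W\le K$ for some $K=CL\tau$.

\medskip
{\bf Step 4. The tangential estimate.}
Let $u$ be a small disc with $u(0)\in Q$. Put $w=W\circ Z$ and $f=\psi\circ u=h+w$. By \eqref{lin} and \eqref{W}, for some constant $C_1$,
\begin{equation}\label{signs}
\Delta w\ge-C_1\eps E,\qquad\Delta f\le C_1\eps E,\qquad|\Delta f|\le C_1\eps E\ \text{ where }|Z-z_0|\le r .
\end{equation}
Let $S$ solve $\Delta S=C_1\eps E$ in $\D$ with zero boundary values. Then $w+S$ is subharmonic and $f-S$ is superharmonic. By \eqref{E}, $-h_*/10\le S\le0$ for small $\eps$.

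Suppose that $r<r_0$. The mean of $w=f-h$ over $b\D$ is at most $f(0)-S(0)-h_*\le(B+1)\tau-\frac9{10}h_*$. The function $K-w-S$ is nonnegative and superharmonic. Its value at $\zeta$ is thus at least $\frac{1-|\zeta|}{1+|\zeta|}$ times its mean over $b\D$. This gives
\begin{equation}\label{growth}
w(\zeta)+h_*/5\le C\tau(1+L|\zeta|)\qquad(|\zeta|\le1/2).
\end{equation}
By \eqref{W}, $W(z)\ge\tau\log(|z-z_0|/2r)-C_0\tau$ when $|z-z_0|\ge4r$. Hence $|Z-z_0|\le Cr$ for $|\zeta|\le1/L$. Conformality gives $|\nabla u|\le C|\nabla Z|$, so $|\Delta Z|\le C|\nabla Z|$ by \eqref{harm}. The interior gradient estimate yields
\begin{equation}\label{tang}
|\nabla Z|\le CLr\qquad\text{for }|\zeta|\le1/(2L).
\end{equation}
If $r=r_0$, then \eqref{tang} is trivial.

\medskip
{\bf Step 5. The normal estimate.}
Let $\sigma\le1/8$ be the largest number such that $|Z-z_0|\le r$ on $\sigma\overline\D$. By \eqref{tang}, $\sigma\ge c/L$. We claim that the negative part of $w$ satisfies
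\begin{equation}\label{neg}
\sigma^{-2}\int_{\sigma\D}w^-\le CL\sigma\tau .
\end{equation}
If $\sigma=1/8$, this follows from \eqref{sizes}. Otherwise $r<r_0$, and $|Z-z_0|$ takes every value $s\in[r/2,r]$ on $\sigma\overline\D$. Where it equals $s$, we have
\[
w\ge\int\log\frac{\big|s-|a-z_0|\big|}{r}\,d\nu_r(a)-C_0\tau .
\]
Averaging in $s$, we find $\zeta_1\in\sigma\overline\D$ with $w(\zeta_1)\ge-C\tau$. Then \eqref{growth} gives $h_*\le CL\sigma\tau$. So the subharmonic function $w+S\le w$ is at least $-CL\sigma\tau$ at $\zeta_1$, and at most $CL\sigma\tau$ on $3\sigma\D$. The mean value inequality on $\{|\zeta-\zeta_1|<2\sigma\}$ proves \eqref{neg}.

On $\sigma\D$ write $f=f_1+f_2$, with $f_1$ harmonic and $f_2$ zero on the boundary. Green's representation, together with \eqref{signs}, \eqref{E} and \eqref{sizes}, gives
\[
\sigma|\nabla f_2(0)|+|f_2(0)|+\sigma^{-2}\int_{\sigma\D}|f_2|\le C\sigma I\le CL\sigma\tau .
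\]
Since $f\ge-w^-$, both $f_1(0)$ and the mean of $f_1^-$ over $\sigma\D$ are at most $CL\sigma\tau$. The same then holds for the mean of $|f_1|$, and so $|\nabla f_1(0)|\le CL\tau$. We have proved that $|\nabla f(0)|\le CL\tau$.

This estimate, \eqref{tang} and Lemma~\ref{loc} show that
\[
F_\Omega(x,v)\ge\frac cL\Big(\frac{|dz(v)|}{r}+\frac{|d\psi(v)|}{\tau}\Big)\qquad(x\in Q\cap V).
\]
A path in $V$ which starts at $x_0$ and leaves $Q$ therefore has length at least $c/L$. In view of \eqref{sizes}, this is the first assertion.

Finally, take $L_0$ large and put $L_{j+1}=L_j+2\log L_j$, so that $L_j=O(j\log j)$. A path tending to $p$ crosses the levels $\delta=e^{-L_j}$ in succession inside $V$. Its length is at least $c\sum1/L_j=\infty$.
\end{proof}

\section{Boundary estimates in arbitrary dimension}\label{sec-all}

In this section $\Omega$ is pseudoconvex and satisfies \eqref{H}, and $p\in b\Omega$ satisfies (b), (c) or (d). In cases (c) and (d) we put $\Lambda_k=k$.

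\begin{prop}\label{all}
There is a smooth function $\rho$ near $p$, negative on $\Omega$ and with $\rho(p)=0$, such that for $x\in\Omega$ near $p$
\[
F_\Omega(x,v)\ge c\,\frac{\log k}{\Lambda_k}\,\frac{|d\rho(v)|}{|\rho(x)|},\qquad k=\Big\lceil\log\frac1{|\rho(x)|}\Big\rceil .
\]
In particular, $p$ is inaccessible.
\end{prop}

As in Bang's treatment of quasianalyticity \cite{Ba}, derivatives up to order $k$ are used where the function has size $e^{-k}$. We need a way to approximate discs by analytic maps. Let $\mathcal A$ be the Banach algebra of series $\sum a_{jl}\zeta^j\bar\zeta^l$ with norm $\sum|a_{jl}|$. Let $\mathcal A^1$ be its subspace with norm $\sum(1+j+l)|a_{jl}|$.

\begin{lemma}\label{approx}
Let $v:\overline\D\to\B^n$ satisfy $\Delta v+\gamma(v)(\nabla v,\nabla v)=0$, and let $\phi$ be a function on $\B^n$. Suppose that $\gamma$ and $\phi$ are within $\theta\le1$, in $C^1(\B^n)$, of real polynomials $\tilde\gamma$ and $\tilde\phi$ whose coefficients have absolute sum at most $A$. If $\|v\|_{C^3}$ is small enough in terms of $A$ and $n$, then there is $H\in\mathcal A^1$ with
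\[
\|H\|_{\mathcal A}\le A,\qquad\|H-\phi\circ v\|_{C^1(\overline\D)}\le C\theta ,
\]
provided that the second derivatives of $\phi$ are bounded by $A$. Here $C$ depends only on $A$ and $n$.
\end{lemma}

\begin{proof}
Let $T$ be the inverse of $\Delta$ with zero boundary values. For $j\ge l$,
\[
T(\zeta^j\bar\zeta^l)=\frac{\zeta^{j+1}\bar\zeta^{l+1}-\zeta^{j-l}}{4(j+1)(l+1)},
\]
and the case $j<l$ follows by conjugation. So $T:\mathcal A\to\mathcal A^1$ is bounded. The harmonic extension $v_0$ of $v|_{b\D}$ has $\mathcal A^1$ norm at most $C\|v\|_{C^3}$. The contraction principle gives a real solution of $\tilde v=v_0-T\big(\tilde\gamma(\tilde v)(\nabla\tilde v,\nabla\tilde v)\big)$ with $\|\tilde v\|_{\mathcal A^1}\le C\|v\|_{C^3}$. Since $v-\tilde v$ vanishes on $b\D$,
\[
\|v-\tilde v\|_{C^1}\le C\|\Delta(v-\tilde v)\|_{L^\infty}\le C\theta+C\|v\|_{C^3}\|v-\tilde v\|_{C^1}.
\]
Hence $\|v-\tilde v\|_{C^1}\le C\theta$, and we take $H=\tilde\phi\circ\tilde v$.
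\end{proof}

\begin{proof}[Proof of Proposition~\ref{all}]
The estimate shows that passing from $\rho=-e^{1-k}$ to $\rho=-e^{-k}$ takes length at least $c(\log k)/\Lambda_k$. Inaccessibility thus follows from \eqref{div}. By Lemma~\ref{loc}, it is enough to find $\rho$ such that every small disc satisfies
\begin{equation}\label{goal}
|\nabla h(0)|\le Ch_0\frac{\Lambda_k}{\log k},\qquad\text{where }h=-\rho\circ u,\quad h_0=h(0),\quad k=\lceil\log(1/h_0)\rceil .
\end{equation}

\medskip
{\bf Step 1. The defining function.}
Suppose first that $\kappa(p)>0$ and $b\Omega$ is only $C^2$. Replace a defining function by its second order Taylor polynomial minus a small multiple of $|x|^2$. This enlarges $\Omega$ near $p$ and keeps $\kappa(p)>0$. It suffices to prove \eqref{goal} for the small discs of the larger domain.

In all cases we may therefore start with a smooth defining function $\rho_0$, of class $C^\Lambda$ in case (b). Put $\rho_1=\rho_0/|d\rho_0|_g$ and $\rho=\rho_1+A\rho_1^2$, with $A$ large. These functions have the same regularity as $\rho_0$. On $b\Omega$ we have $|d\rho|_g=1$, so $\Hess\rho(\nu,e)=0$ for the unit normal $\nu$ and every tangent vector $e$. Each $2$-plane $P$ at a boundary point has an orthonormal basis $e_1,\ \cos\theta\,e_2+\sin\theta\,\nu$, with $e_1,e_2$ tangent and orthonormal. Hence $\tr_P\Hess\rho\ge\kappa$ on $b\Omega$ once $A$ is large.

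Write $x^*$ for the boundary point nearest to $x$. Since $\Hess\rho$ is Lipschitz, \eqref{trace} gives $\Delta h\le h-e(u)\kappa(u^*)$ for small $\eps$. Let $\bar h(t)$ be the mean of $h$ over $|\zeta|=t\le1$. By Green's formula,
\[
\bar h(t)+\frac1{2\pi}\int_{t\D}(h-\Delta h)\log\frac t{|\zeta|}
=h_0+\int_0^t\bar h(s)\,s\log\frac ts\,ds\le h_0+\frac14\max_{[0,1]}\bar h .
\]
Consequently
\begin{equation}\label{mass}
\bar h\le2h_0,\qquad\int_\D\big(|\Delta h|+e(u)\kappa(u^*)\big)\log\frac1{|\zeta|}\le Ch_0 .
\end{equation}

\medskip
{\bf Step 2. Analytic approximation.}
We claim that there are $\sigma\in[ck/\Lambda_k,1]$ and $H\in\mathcal A^1$ with
\begin{equation}\label{HH}
\|H\|_{\mathcal A}\le C,\qquad\|H-h(\sigma\,\cdot)\|_{C^1(\overline\D)}\le Ch_0^2 .
\end{equation}
For a suitable $R\le1$, we apply Lemma~\ref{approx} to
\[
v(\zeta)=\frac{u(\sigma\zeta)-u(0)}R,\qquad\gamma(y)=R\,\Gamma(u(0)+Ry),\qquad\phi(y)=-\rho(u(0)+Ry).
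\]

In case (b), take $R=\sigma=c_0k/\Lambda_k$ with $c_0$ small. Then $\|v\|_{C^3}\le C\eps$. For $1\le N\le k+1$, the derivatives of order $N$ of $\gamma$ and $\phi$ are at most $N!\,(CR\Lambda_N/N)^N\le N!\,(Cc_0)^N$. So the Taylor polynomials of degree $k$ have bounded coefficient sums. The remainders have $C^1$ norm at most $Ck(Cc_0)^{k+1}\le e^{-2k}\le h_0^2$.

In cases (c) and (d) we first show that $|\nabla u|\le Ch_0^{2\beta}$ on $\frac12\D$ for some $\beta>0$. In case (c), $h$ is Lipschitz and $\int_\D h\le Ch_0$, so $h\le Ch_0^{1/3}$ on $\frac12\D$. The hypothesis then gives $|\nabla u|\le Ch_0^{\alpha/3}$ there. In case (d), $\kappa(u^*)\ge c|u|^N-Ch$, so \eqref{mass} gives $\int_{\frac34\D}|u|^N|\nabla u|^2\le Ch_0$. Let $s=|\nabla u(\zeta_0)|$, where $|\zeta_0|\le1/2$. On the disc of radius $cs$ about $\zeta_0$, the map $u/s$ is uniformly bi-Lipschitz, because $u$ is conformal and bounded in $C^2$. Thus $|u|\ge c's^2$ on half of that disc, and $s^{2N+4}\le Ch_0$.

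In both cases, elliptic estimates give $\|u-u(0)\|_{C^3(\frac14\D)}\le Ch_0^{2\beta}$. We take $\sigma=1/4$, $R=h_0^\beta$, and Taylor polynomials of a fixed degree larger than $2/\beta$. This proves \eqref{HH}.

\medskip
{\bf Step 3. The first Fourier mode.}
The function
\[
a(t)=\frac1\pi\int_0^{2\pi}h(te^{i\theta})\cos\theta\,d\theta,\qquad-1\le t\le1,
\]
is odd, and satisfies $|a|\le4h_0$ and $a'(0)=h_\xi(0)$. For $0<t\le1/2$, Green's identity and \eqref{mass} give
\[
\Big|\Big(\frac{a(t)}t\Big)'\Big|=\frac1{\pi t^3}\Big|\int_{t\D}\xi\,\Delta h\Big|\le\frac{Ch_0}{t^2\log(1/t)} .
\]
Integrating from $t$ to $1/2$, we obtain $|a(t)|\le Ch_0/\log(1/t)$.

Define $\tilde a$ from $H$ by the same formula as $a$. By \eqref{HH}, $\tilde a$ extends holomorphically to $|t|<1$, with $|\tilde a|\le C$. On the real segment it differs from $a(\sigma t)$ by at most $Ch_0^2$ in $C^1$. Hence $|\tilde a|\le Ch_0$ on $(-1,1)$, and $|\tilde a|\le Ch_0/\log k$ on $[-k^{-1/2},k^{-1/2}]$.

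Consider the upper or lower half disc, and a point of it with $|t|\le1/k$. Seen from this point, the semicircle has harmonic measure $O(1/k)$, and the real points of modulus at least $k^{-1/2}$ have harmonic measure $O(k^{-1/2})$. Since $\log|\tilde a|$ is subharmonic,
\[
\log|\tilde a(t)|\le\log\frac{Ch_0}{\log k}+C\,\frac{\log\log k}{\sqrt k}+C\,\frac{k+\log\log k}{k}\le\log\frac{C'h_0}{\log k}.
\]
Cauchy's inequality on $|t|\le1/k$ gives $\sigma|h_\xi(0)|\le Ch_0k/\log k$. Rotating the disc, we obtain \eqref{goal}.
\end{proof}

\section{Examples of incomplete convex domains}

We now show that conditions (a) and (b) of Theorem~\ref{main} are sharp.

\begin{thm}\label{example}
Let $n\ge4$, and let $\Lambda$ be admissible with $\sum(\log k)/\Lambda_k<\infty$. There are a metric $g=e^{2\phi}g_{st}$ on $\R^n$ and a bounded domain $\Omega\subset\R^n$, both of class $C^\Lambda$, with the following properties relative to $g$:
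\begin{itemize}
\item[(i)] there is a strictly convex function near $\overline\Omega$, so $\Omega$ is hyperbolically embedded;
\item[(ii)] $\Omega$ has a smooth defining function which is convex, hence MPSH, near $\overline\Omega$, and the second fundamental form of $b\Omega$ is positive definite except at one point;
\item[(iii)] $\Omega$ is not complete hyperbolic.
\end{itemize}
\end{thm}

In particular, for $n\ge4$ the word ``strictly'' cannot be deleted from \cite[Theorem 4.1]{GS2}, even for data in a Gevrey class of any order $s>1$.

The curvature of $b\Omega$ will be concentrated in a sequence of bumps. Since $\dim b\Omega\ge3$, a short segment near a bump lies in two planes, one meeting the bump and one avoiding it. Going out along a minimal disc over the first plane and returning along one over the second brings us closer to $b\Omega$ at very small cost.

\begin{proof}
{\bf Step 1. Bump functions.}
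Put $w_k=1/\Lambda_k$ and $\tau_k=\sum_{i\ge1}w_{\max(i,k)}$. The sequence $\tau_k$ is nonincreasing, and the hypothesis on $\Lambda$ gives $\sum\tau_k/k<\infty$. For $k\ge2$ and a large constant $A$, define
\[
\ell_k=A\big(w_k\log k+\tau_{\lceil k/2\rceil}/k\big),\qquad s_k=\sum_{i\ge k}\ell_i,\qquad r_k=\sqrt{s_k},\qquad m_k=e^{-k}.
\]
Then $s_k\to0$, $s_{k-1}\le Cs_k$, $r_k\ge k^{-C}$ and $\sum\ell_k/r_k<\infty$. Moreover, by admissibility,
\begin{equation}\label{gaps}
s_k-s_{k+J}\ge eJw_k\log k\quad(1\le J\le k),\qquad s_k-s_{2k}\ge3\tau_k .
\end{equation}

Following \cite[Section 1.3]{Ho}, let $\theta_k$ be the convolution of the indicator function of $[-2\tau_k,2\tau_k]$ with the uniform probability measures on all the intervals $[-w_{\max(i,k)},w_{\max(i,k)}]$, $i\ge1$. Then $0\le\theta_k\le1=\theta_k(0)$, the support of $\theta_k$ is $[-3\tau_k,3\tau_k]$, and $|\theta_k^{(N)}|\le\Lambda_{\max(k,N)}^N$. With $S(s)=(\sin s)/s$, put
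\[
b_k(s)=\theta_k(s)\,S\Big(\frac s{w_k}\Big)^4\prod_{i=1}^kS\Big(\frac s{iw_k\log k}\Big)^2 .
\]
The factor multiplying $\theta_k$ is entire of exponential type at most $C\Lambda_k$, and is bounded by $1$ on $\R$. Using Bernstein's inequality, we get
\begin{equation}\label{b1}
b_k(0)=1,\quad b_k(\pi w_k)=0,\quad0\le b_k(s)\le\min\{1,(w_k/s)^4\},\quad|b_k^{(N)}|\le(C\Lambda_{\max(k,N)})^N .
\end{equation}
Furthermore,
\begin{equation}\label{b2}
b_k(s)\le e^{-2J}\min\{1,(w_k/s)^4\}\qquad\text{if }J\ge0\text{ and }|s|\ge s_k-s_{k+J}.
\end{equation}
Indeed, for $J\le k$, each of the first $J$ factors of the product is at most $e^{-2}$ by \eqref{gaps}. For $J>k$ we have $\theta_k(s)=0$.

\medskip
{\bf Step 2. The domain and the metric.}
We use coordinates $(x,t)\in\R^{n-1}\times\R$. For a large integer $k_0$, put
\[
f_1(x)=\sum_{k\ge k_0}\frac{m_k}{w_k^2}\,b_k(x_1-s_k)\,b_k(x_2-s_k)\,b_k(x_3-s_k).
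\]
The $k$th term is supported in $s_{2k}\le x_1,x_2,x_3\le2s_k$, so $f_1(0)=0$. By \eqref{b1}, \eqref{doubling} and the inequality $(k/N)^{qN}\le C^Ne^{k/2}$,
\[
|D^Nf_1|\le\sum_ke^{-k}\Lambda_k^2(C\Lambda_{\max(k,N)})^N\le(C'\Lambda_N)^N .
\]
Let $\vartheta$ be the primitive of a translate of $\theta_2$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Let $\Theta$ be the primitive of $\vartheta$ with $\Theta(0)=0$. Define
\begin{gather*}
f_0(x)=\sum_{k\ge k_0}m_k^2\,\vartheta(|x|^2-9r_k^2),\qquad f=f_1+f_0+m_{k_0}t^2,\\
\rho=t^2-t+\Theta(|x|^2-1),\qquad\Omega=\{\rho<0\},\qquad\phi=\rho f .
\end{gather*}
All these functions are of class $C^\Lambda$, and $f\ge0$ vanishes only at the origin. The function $\rho$ is convex for $g_{st}$. The domain $\Omega$ is bounded, has $d\rho\ne0$ on $b\Omega$, and agrees with $\{t>0\}$ near $0$. For $k_0$ large, $g$ is $C^3$-close to $g_{st}$ near $\overline\Omega$, and $|x|^2+t^2$ gives (i).

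In Euclidean notation,
\[
\Hess\rho(v,v)=D^2\rho(v,v)-2\,d\phi(v)\,d\rho(v)+\langle d\phi,d\rho\rangle|v|^2 .
\]
For $v$ tangent to $b\Omega$ this is at least $f|d\rho|^2|v|^2$, which is positive away from the origin. Near the origin, for any $v$ with last component $v_n$, it equals
\[
2(1-f\rho_t^2)v_n^2-2\rho\rho_t\,df(v)\,v_n+(f\rho_t^2+\rho\rho_tf_t)|v|^2 .
\]
Here $\rho\rho_tf_t\ge0$, and $|df|^2\le Cf$ because $f\ge0$. So this expression is nonnegative near $0$. It follows that $e^{A'\rho}$ is convex near $b\Omega$ for large $A'$. Composing it with a suitable convex nondecreasing function, constant on $(-\infty,1-c]$ for a small $c$, we obtain (ii).

\medskip
{\bf Step 3. Minimal discs over coordinate planes.}
Let $j$ be large, and identify $\R^3$ with $\R^3\times\{0\}\subset\R^{n-1}$. A \emph{$j$-plane} is a plane $\Pi=\{x_l=a\}\subset\R^3$ with $l\in\{1,2,3\}$ and $0\le a\le s_{j-1}$. For $z\in\Pi$ with $|z|\le1/2$, put
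\[
U_\Pi(z)=\frac1\pi\int_\Pi\log\frac1{|z-z'|}\,f_1(z')\,dz',\qquad\text{so that }\Delta U_\Pi=-2f_1 .
\]
By \eqref{b1}, the $k$th term of $f_1$ contributes between $0$ and $Cm_kb_k(a-s_k)\log k$ to $U_\Pi$. For $k<j$ we apply \eqref{b2} with $J=j-1-k$. Summing over $k$, we find a constant $C_2\geq1$ such that
\begin{equation}\label{U}
0\le U_\Pi\le T_j:=C_2m_j\log j .
\end{equation}

\smallskip
\noindent{\bf Claim.} {\sl Let $x,x'\in[0,s_{j-1}]^3$ lie in a $j$-plane $\Pi$. Let $2T_j\le t\le40T_j$ and $t'=t+U_\Pi(x')-U_\Pi(x)$. Then}
\begin{equation}\label{hop}
d_\Omega\big((x,t),(x',t')\big)\le C|x-x'|/r_j+Cm_j^{1/2}.
\end{equation}

To prove this, we look for a minimal graph $Y$ over the disc of $\Pi$ with center $x$ and radius $r_j$. It takes values in the orthogonal complement $\R^{n-2}$, with the height as last component. A surface is minimal for $g$ when its Euclidean mean curvature vector is twice the normal part of the Euclidean gradient of $\phi$. For a graph this reads
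\begin{equation}\label{mse}
\gamma^{il}\partial_{il}Y=2\big(D_Y\phi-DY\cdot D_z\phi\big),
\end{equation}
where $(\gamma^{il})$ is the inverse of $(\delta_{il}+\partial_iY\cdot\partial_lY)$.

By \eqref{b2}, $f_1\le j^Cm_j$ on the half-space $\{x_l\le s_{j-2}\}$. All derivatives of $f_1$ are bounded, so interpolation gives $\|f_1\|_{C^3}\le Cm_j^{9/10}$ there. Also $\|f_0\|_{C^3}\le Cm_j^2$ on the ball of radius $3r_j$ about $0$. The approximate solution $Y_0=(0,\,t+U_\Pi-U_\Pi(x))$ thus has $C^{2,1/2}$ norm at most $Cm_j^{9/10}$.

Consider the maps $Y$ with $\|Y-Y_0\|_{C^{2,1/2}}\le m_j^{3/2}$. Their graphs lie over the half-space and the ball just mentioned. There $\phi$ is minus the height times $f_1|_\Pi$, up to terms whose gradient along the graph is $O(m_j^{9/5})$ in $C^{1/2}$. So \eqref{mse} takes the form $\Delta(Y-Y_0)=\mathcal R(Y)$, where $\|\mathcal R(Y)\|_{C^{1/2}}\le Cm_j^{9/5}$ and $\mathcal R$ has Lipschitz constant at most $Cm_j^{9/10}$. On a disc of radius $r_j$, the Laplacian has a right inverse $C^{1/2}\to C^{2,1/2}$ of norm at most $j^C$. The contraction principle gives a solution $Y$ in this set.

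By \eqref{U}, its height is at least $T_j/2\ge 2m_j$, so its graph lies in $\Omega$. We have $|x-x'|\le Cs_j\le r_j/2$. By Lemma~\ref{graphs}(ii), rescaled, the points of the graph over $x$ and $x'$ are at $d_\Omega$-distance at most $C|x-x'|/r_j$. They lie within $m_j^{3/2}$ of $(x,t)$ and $(x',t')$, respectively. Near these points, Lemma~\ref{graphs} applied in balls of radius $m_j$ gives $F_\Omega\le C|v|/m_j$. This proves the Claim.

\medskip
{\bf Step 4. A loop which lowers the height.}
For a constant $K$ to be chosen, put
\[
y_j=(s_j,\,s_j,\,s_j+\pi w_j),\qquad y_j'=(s_j+Kw_j,\,s_j,\,s_j+\pi w_j).
\]
For large $j$, both points lie in $[0,s_{j-1}]^3$ and in the two $j$-planes $\Pi=\{x_2=s_j\}$ and $\Pi'=\{x_3=s_j+\pi w_j\}$.

For both planes and all $k\ne j$ we have $|a-s_k|\ge cw_k\log k$. By \eqref{b1} and \eqref{b2}, the total contribution of the terms $k\ne j$ to $U_\Pi$ and $U_{\Pi'}$ is at most
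\[
C\sum_{k\ne j}m_k\,e^{-2\max(j-1-k,0)}(\log k)^{-3}=o(m_j).
\]
The $j$th term vanishes on $\Pi'$, since $b_j(\pi w_j)=0$. Its contribution to $U_\Pi(y_j)-U_\Pi(y_j')$ is
\[
\frac{m_j}\pi\int_{\R^2}\log\frac{|\omega-(K,\pi)|}{|\omega-(0,\pi)|}\;b_j(w_j\omega_1)\,b_j(w_j\omega_2)\,d\omega\ \ge\ m_j(c\log K-C).
\]
Indeed, by \eqref{b1} the weight is at least $1/4$ on a fixed neighborhood of $0$, and is at most $\prod_i\min\{1,\omega_i^{-4}\}$. Fix $K$ so that $c\log K-C\ge2$.

Start at $(y_j,t)$ with $8T_j\le t\le40T_j$. Apply the Claim from $y_j$ to $y_j'$ in $\Pi$, and then back to $y_j$ in $\Pi'$. For large $j$, this loop lowers the height by an amount between $m_j$ and $2T_j$. The distance travelled is at most $C(w_j/r_j+m_j^{1/2})$.

\medskip
{\bf Step 5. A divergent Cauchy sequence.}
Let $p_j=(y_j,t_j)$ with $6T_j\le t_j\le40T_j$. After at most $C\log j$ loops, the height lies in $[6T_j,8T_j]$. Now pass from $y_j$ to $y_{j+1}$ by changing one coordinate at a time. Each of the three segments lies in a $j$-plane and has length at most $C\ell_j$. By \eqref{U}, the heights remain in $[3T_j,11T_j]$. Since $T_j/T_{j+1}\to e$, we arrive at a point $p_{j+1}=(y_{j+1},t_{j+1})$ with $6T_{j+1}\le t_{j+1}\le40T_{j+1}$. By \eqref{hop},
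\[
d_\Omega(p_j,p_{j+1})\le C\big(\ell_j/r_j+m_j^{1/2}\log j\big).
\]
The right side is summable. Starting from a large $j$, we obtain a $d_\Omega$-Cauchy sequence which tends to $0\in b\Omega$. By \eqref{H} it has no $d_\Omega$-limit in $\Omega$. This proves (iii).
\end{proof}

Theorems~\ref{main} and~\ref{example} together give the exact range of validity of the completeness criterion.

\begin{cor}
Let $n\ge3$ and let $\Lambda$ be admissible. The following are equivalent:
\begin{itemize}
\item[(i)] in every Riemannian $n$-manifold of class $C^\Lambda$, every relatively compact, hyperbolically embedded pseudoconvex domain with boundary of class $C^\Lambda$ is complete hyperbolic;
\item[(ii)] $n=3$ or $\sum(\log k)/\Lambda_k=\infty$.
\end{itemize}
With $C^\infty$ in place of $C^\Lambda$, statement {\rm(i)} holds if and only if $n=3$.
\end{cor}

\end{document}
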